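\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\AGaL}{\mathrm{A\Gamma L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\GPq}{\mathrm{GPaley}(q,\frac{q-1}{k})}

\begin{document}

\title[The Lim--Praeger theorem]
{A short proof of the Lim--Praeger theorem\\ on generalised Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec:intro}

Lim and Praeger~\cite{LP} showed that a connected generalised Paley graph
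either is a Hamming graph or has only affine automorphisms. They also found
the full automorphism group when the index $k$ of the connection set divides
$p-1$, where $p$ is the characteristic. Both proofs use substantial
consequences of the classification of the finite simple groups, and the second
requires a long case analysis. We give a short proof of their whole theorem.
For $k\mid(p-1)$, the group theory is replaced by a calculation with binomial
coefficients modulo $p$. For general $k$, we construct the Hamming coordinates
directly, quoting just one fact about simple groups.

\begin{deff}\label{def:gp} \textbf{(Generalised Paley Graph)} \
Suppose that $q$ is a prime power and $q-1=kd$, where $k>1$ and one of $q$, $d$
is even. Put $S=\{x\in\F{q}\mid x^d=1\}$, so that $S=-S$. The graph $\GPq$ has
the elements of $\F{q}$ as its vertices, with $x$ adjacent to $y$ when
$x-y\in S$.
\end{deff}

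The remaining terms in the theorem are explained in
Subsection~\ref{sub:cyc}.

\begin{thm}[{\cite[Theorem 1.2]{LP}}]\label{thm:main}
Let $\Ga=\GPq$, where $q=p^R$ and $p$ is prime. Every relation graph of the
cyclotomic scheme $\Cyc(q,k)$ is isomorphic to $\Ga$, and the following hold.
\begin{enumerate}
\item The scheme is primitive if and only if there is no proper divisor $a$ of
$R$ for which $\frac{q-1}{p^a-1}$ divides $k$.
\item The graph $\Ga$ is a Hamming graph if and only if it is connected and
$R$ has a proper divisor $a$ with $k=\frac{a(q-1)}{R(p^a-1)}$.
\item If $\Ga$ is connected but not a Hamming graph, then $\Aut(\Ga)$ is
primitive and lies between the translation group $\Z_p^R$ and $\AGL(R,p)$.
\item If $k\mid(p-1)$, then
\[
\Aut(\Ga)=\Aut(\Cyc(q,k))
=\{x\mapsto sx^{p^i}+v \mid s\in S,\ v\in\F{q},\ 0\le i<R\},
\]
a subgroup of index $k$ in $\AGaL(1,q)$.
\end{enumerate}
\end{thm}

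In \cite{LP}, connectedness is not written into part (2), but it is a standing
assumption from the end of Section~2 of that paper and is used in the proof.
Example~\ref{ex:81} shows that it cannot be omitted.

\subsection{Cyclotomic schemes and Hamming graphs}\label{sub:cyc}
The \emph{cyclotomic scheme} $\Cyc(q,k)$ has one \emph{relation graph} for each
of the $k$ cosets $cS$ in $\F{q}^*$, in which $x$ and $y$ are joined when
$x-y\in cS$. The scheme is \emph{primitive} if all these graphs are connected,
and $\Aut(\Cyc(q,k))$ is the intersection of their automorphism groups. The
cosets of $S$ are the fibres of $x\mapsto x^d$ on $\F{q}^*$, so a permutation
$f$ of $\F{q}$ belongs to $\Aut(\Cyc(q,k))$ exactly when
\begin{equation}\label{eq:cyc}
(f(x)-f(y))^d=(x-y)^d\qquad\text{for all }x,y\in\F{q}.
\end{equation}
For $m,b>1$, the \emph{Hamming graph} $H(m,b)$ is the graph on the words of
length $b$ over an alphabet of size $m$, with two words joined when they differ
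in a single position.

\subsection{Commentary on Theorem~\ref{thm:main}: old and new proofs}
\label{sub:comm}
The proof of part (4) in \cite{LP} starts from part (3) and from the known
result for Paley graphs. It then uses the subgroup structure of
two-dimensional linear groups, Zsigmondy's theorem, the classification
in~\cite{GPPS} of linear groups whose orders have large primitive prime
divisors, and element orders in the resulting families of simple groups. We
need none of these, and our proof of (4) is independent of (3). The new
observation is that, when $k\mid(p-1)$, the matrix with entries $(x-y)^d$ is a
polynomial in the adjacency matrix of $\Ga$ \emph{in characteristic $p$}.
Hence every automorphism of $\Ga$ satisfies \eqref{eq:cyc}.

The proof of part (3) in \cite{LP} uses the O'Nan--Scott description of
primitive groups, together with results on their inclusions~\cite{Praeger} and
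closures~\cite{PS}. We replace these by a Sylow argument and Guralnick's
theorem on simple groups of prime power degree (Theorem~\ref{thm:gur}).

\begin{rk}\label{rk:credit}
(a) We have not removed the classification of the finite simple groups from
part (3): it is needed for Theorem~\ref{thm:gur}, which is applied once, to
obtain the subdegrees of a simple group. Our proofs of (1), (2) and (4) are
entirely elementary.

(b) The proofs of (1) and (2) are condensed forms of those in \cite{LP}, and
the count that ends Section~\ref{sec:three} is adapted from
\cite[Section 4]{LP}. The product decomposition in that section uses standard
arguments on minimal normal subgroups. It could also be extracted from Li's
classification~\cite{Li} of primitive groups with an abelian regular subgroup,
which we do not use.

(c) The solutions of \eqref{eq:cyc} were found by Carlitz~\cite{Carlitz} for
$k=2$ and by McConnel~\cite{MC} in general; see \cite{Jones} for the history.
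We prove what we need in Lemma~\ref{lem:mc}, by the method of Bruen and
Levinger~\cite{BL} and Lenstra~\cite{Lenstra}. The study of permutation groups
through invariant polynomial functions in characteristic $p$ goes back to
Wielandt~\cite{Wie}.

(d) Ponomarenko~\cite{Pon} has shown that $\Aut(\Ga)\le\AGaL(1,q)$ whenever $q$
is large enough in terms of $k$. His proof uses part (3), Weil's bound and the
theory of Schur rings over cyclic groups.
\end{rk}

\begin{examp}\label{ex:81}
For $q=3^4$ and $k=10$, the equation in Theorem~\ref{thm:main}~(2) holds with
$a=1$. However $S=\F{9}^*$, so $\Ga$ is a disjoint union of nine copies of
$K_9$ and is not a Hamming graph.
\end{examp}

The four parts of Theorem~\ref{thm:main} are proved, in order, in
Sections~\ref{sec:prelim}--\ref{sec:four}.

\section{Preliminaries and Proof of Theorem~\ref{thm:main}~(1)}
\label{sec:prelim}

\subsection{Translations}\label{sub:trans}
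Throughout, $V=\F{q}$ and $A=\Aut(\Ga)$. The group $A$ contains the
multiplications by elements of $S$, and the group $T$ of translations
$t_v:x\mapsto x+v$. The normaliser of $T$ in $\Sym(V)$ is $\AGL(R,p)$. The
centraliser of $T$ is $T$ itself, since a permutation $g$ commuting with all
translations satisfies $g(x)=g(0)+x$.

\begin{lem}\label{lem:meet}
If $M\le\Sym(V)$ is normalised by $T$ and $p$ divides $|M|$, then
$M\cap T\ne1$.
\end{lem}

\begin{proof}
Choose a Sylow $p$-subgroup $P$ of $MT$ containing $T$. Then $P\cap M$ is a
nontrivial normal subgroup of $P$, so it contains a nonidentity element of the
centre of $P$. This element centralises $T$, and hence lies in $T$.
\end{proof}

\subsection{Simple groups of prime power degree}
The following result is used only in Section~\ref{sec:three}.

\begin{thm}[{Guralnick \cite[Theorem 1 and Corollary 2]{Gur}}]\label{thm:gur}
Let a finite nonabelian simple group act transitively on $m>1$ points, where
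$m$ is a prime power. Then either the action is $2$-transitive, or the group is
$\PSU(4,2)$, $m=27$, and a point stabiliser has orbits of lengths $1$, $10$
and $16$.
\end{thm}

Note that $m\ge5$ here, since $S_4$ is soluble.

\subsection{Proof of Theorem~\ref{thm:main}~(1)}\label{sub:one}
Multiplication by $c$ maps $\Ga$ isomorphically to the relation graph of $cS$.
Thus $\Cyc(q,k)$ is primitive exactly when $\Ga$ is connected. The component of
$\Ga$ containing $0$ is the additive group generated by $S$. This is closed
under multiplication, so it is the smallest subfield containing $S$. Finally,
for $a\mid R$, we have $S\subseteq\F{p^a}$ if and only if $d\mid(p^a-1)$, that
is, if and only if $\frac{q-1}{p^a-1}$ divides $k$. \qed

\section{Proof of Theorem~\ref{thm:main}~(2)}\label{sec:two}

For $R=ab$, the equation $k=\frac{a(q-1)}{R(p^a-1)}$ says that $d=b(p^a-1)$.
If $\Ga\cong H(m,b)$, then $\Ga$ is connected, and comparing orders and
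valencies gives $m=p^a$, $R=ab$ and $d=b(p^a-1)$.

Conversely, let $\Ga$ be connected, with $R=ab$, $b>1$ and $d=b(p^a-1)$. Then
$S$ contains $\F{p^a}^*$ as a subgroup of index $b$, so $S\cup\{0\}$ is a union
of $b$ one-dimensional $\F{p^a}$-subspaces. These span $V$, which has dimension
$b$, so they may be taken as coordinate axes. Two vertices are then adjacent
exactly when they differ in one coordinate, and $\Ga\cong H(p^a,b)$. \qed

\section{Proof of Theorem~\ref{thm:main}~(3)}\label{sec:three}

Let $\Ga$ be connected. Then $S$ generates $V$ additively, so an additive
subgroup invariant under multiplication by $S$ is an ideal of the field $V$,
and equals $0$ or $V$. In other words, $S$ is irreducible. A block for $A$
containing $0$ is preserved by $S$ and by translation by each of its own
elements, so it is such a subgroup. Hence $A$ is primitive.

Let $N$ be a minimal normal subgroup of $A$. It is transitive, so $p$ divides
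$|N|$, and $N\cap T\ne1$ by Lemma~\ref{lem:meet}. Irreducibility gives
$T\le N$. If $N$ is abelian, then $N=T$ because $T$ is its own centraliser, and
so $A\le\AGL(R,p)$. We may therefore assume that $N=N_1\times\dots\times N_b$,
where $b\ge1$ and the $N_i$ are isomorphic nonabelian simple groups, permuted
by $A$ under conjugation. We show that $\Ga$ is a Hamming graph.

\medskip\noindent\emph{Coordinates.}
Let $V_i=\{v\in V\mid t_v\in N_i\}$, which is nonzero by Lemma~\ref{lem:meet}.
As $T$ is an abelian subgroup of the direct product $N$, its projection to each
$N_i$ centralises $T$, and so lies in $T$. Therefore
\[
V=V_1\oplus\dots\oplus V_b.
\]
Multiplication by $S$ permutes the $V_i$, and does so transitively by
irreducibility. Let $m$ be their common size.

Fix $i$ and put $U=\sum_{j\ne i}V_j$. Since $N_i$ commutes with the other
factors of $N$,
\begin{equation}\label{eq:prod}
g(v+u)=g(v)+u\qquad(g\in N_i,\ v\in V,\ u\in U).
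\end{equation}
Let $\Delta$ be the orbit and $H_i$ the stabiliser of $0$ in $N_i$. Then
$\Delta$ is a union of cosets of $V_i$, and $|\Delta|$ divides $q$ because
$N_i$ is normal in the transitive group $N$. So Theorem~\ref{thm:gur} applies
to $N_i$ on $\Delta$. In particular, $H_i$ fixes no point of
$\Delta\setminus\{0\}$. By \eqref{eq:prod} it fixes $U$ pointwise, so
$\Delta\cap U=\{0\}$. Every coset of $V_i$ meets $U$, and hence $\Delta=V_i$.

Thus $H_i$ changes only the $i$th coordinate, and either it is transitive on
$V_i\setminus\{0\}$, or $m=27$ and it has two orbits there, of lengths $10$ and
$16$. If $e$ is the least of these orbit lengths over all $i$, then either
$e=m-1\ge4$ or $(m,e)=(27,10)$.

\medskip\noindent\emph{The neighbours of $0$.}
The \emph{support} of a vector is the set of positions of its nonzero
coordinates, and its \emph{weight} is the size of its support. Multiplication
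by $S$ preserves weights. Hence all elements of $S$ have the same weight
$\ell$. Also the $b(m-1)$ vectors of weight one form a union of multiplicative
cosets of $S$, so
\begin{equation}\label{eq:div}
d\mid b(m-1).
\end{equation}
Since $S$ spans $V$, its elements have at least $b/\ell$ different supports.
Each of these supports occurs at least $e^\ell$ times, because
$H_1\times\dots\times H_b$ fixes $0$ and so preserves its neighbourhood $S$.
Thus $(b/\ell)e^\ell\le d\le b(m-1)$, whence $e^\ell\le\ell(m-1)$. For
$\ell\ge2$ we have $4^{\ell-1}>\ell$ and $10^\ell>26\ell$, so $\ell=1$.

It follows that $d=b\,|S\cap V_i|$ for each $i$. Now $S\cap V_i$ is a union of
$H_i$-orbits, and its size divides $m-1$ by \eqref{eq:div}. Neither $10$ nor
$16$ divides $26$, so in all cases $S\cap V_i=V_i\setminus\{0\}$. Therefore $S$
is the set of all vectors of weight one. Since $k>1$ we have $b>1$, and
$\Ga\cong H(m,b)$. \qed

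\section{The case $k\mid(p-1)$: Proof of Theorem~\ref{thm:main}~(4)}
\label{sec:four}

Assume that $k\mid(p-1)$. Then $p$ is odd, so $d$ is even. All functions in
this section take values in $\F{q}$, and $0^0=1$.

For an integer $r\ge0$, the sum $\sum_{z\in V}z^r$ is $-1$ if $r$ is a positive
multiple of $q-1$, and is $0$ otherwise. Hence, for $0\le n<q-1$ and
$1\le j\le q-1$, the binomial theorem gives
\begin{equation}\label{eq:sum}
\sum_{z\in V}(x-z)^n z^{q-1-j}=(-1)^{j+1}\binom{n}{j}x^{n-j},
\end{equation}
where the right side is read as $0$ if $j>n$. Indeed, all the exponents of $z$
in the expansion are less than $2(q-1)$, so only $z^{q-1}$ contributes. Both
lemmas below come from this identity.

\begin{lem}\label{lem:key}
$A\le\Aut(\Cyc(q,k))$.
\end{lem}

\begin{proof}
Call a function $u$ on $V$ \emph{invariant} if $u(f(x)-f(y))=u(x-y)$ for all
$f\in A$ and $x,y\in V$. The convolution $(u*v)(x)=\sum_z u(x-z)v(z)$ of two
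invariant functions is invariant, because
$(u*v)(x-y)=\sum_w u(x-w)v(w-y)$ and each $f\in A$ permutes the points $w$. The
function
\[
h(x)=1+x^d+\dots+x^{(k-1)d}=\sum_{j=1}^{k}x^{q-1-jd}
\]
takes the value $1$ at $0$, the value $k$ on $S$, and the value $0$ elsewhere.
So $h$ is invariant. By \eqref{eq:sum},
\[
x^{nd}*h=-\sum_{j=1}^{n}\binom{nd}{jd}x^{(n-j)d}\qquad(0\le n<k).
\]
Put $c=(p-1)/k$. For $1\le n<k$, all $R$ digits of
$nd=nc(1+p+\dots+p^{R-1})$ in base $p$ are equal to $nc$. Lucas' congruence
therefore gives
\[
\binom{nd}{d}\equiv\binom{nc}{c}^{R}\not\equiv0\pmod p .
\]
Thus convolution with $h$ takes a polynomial in $x^d$ of degree $n$, where
$1\le n<k$, to one of degree exactly $n-1$. Applying it $k-2$ times to $h$
itself, we obtain an invariant function $\alpha x^d+\beta$ with $\alpha\ne0$.
Hence $x^d$ is invariant, and this is \eqref{eq:cyc}.
\end{proof}

\begin{lem}[McConnel]\label{lem:mc}
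If $f\in\Aut(\Cyc(q,k))$ fixes $0$, then $f(x)=sx^{p^i}$ for some $s\in S$ and
$0\le i<R$.
\end{lem}

\begin{proof}
Let $j\in\{1,d-1\}$, so that $j$ is odd and $\binom dj=d$, which is nonzero
modulo $p$. By \eqref{eq:sum} with $z=f(y)$, and then \eqref{eq:cyc},
\[
d\,f(x)^{d-j}=\sum_{y\in V}(f(x)-f(y))^d f(y)^{q-1-j}
=\sum_{y\in V}(x-y)^d f(y)^{q-1-j}.
\]
So the functions $f(x)$ and $f(x)^{d-1}$ are given by polynomials
$P,Q\in\F{q}[X]$ of degree at most $d$. Taking $y=0$ in \eqref{eq:cyc} shows
that $PQ-X^d$ vanishes on $V$. As $2d<q$, we have $PQ=X^d$. Therefore
$f(x)=sx^n$, where $1\le n\le d$ and $s=f(1)\in S$.

The map $x\mapsto f(x+1)-f(1)$ also satisfies the hypotheses, so it too is
given by a monomial of degree at most $d$. This means that $(X+1)^n-1=X^n$.
Write $n=p^ir$ with $p\nmid r$. The coefficient of $X^{p^i}$ in
$(X+1)^n=(X^{p^i}+1)^r$ is $r\ne0$, and so $n=p^i$.
\end{proof}

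Let $G$ be the group of maps $x\mapsto sx^{p^i}+v$ in
Theorem~\ref{thm:main}~(4). The Frobenius map preserves $S$, so $G\le A$. Since
$\Aut(\Cyc(q,k))$ contains $T$, the two lemmas give
\[
G\le A\le\Aut(\Cyc(q,k))\le G .
\]
The three groups are therefore equal, and their index in $\AGaL(1,q)$ is
$|\F{q}^*:S|=k$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
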